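\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\m}{\mathbf m}
\newcommand{\bv}{\mathbf v}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}

\title[Distances defined by forms of higher degree]{On the distances defined by forms of higher degree in finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
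Given a nonsingular form $P$ of degree $n\ge 3$ and a set $E\subset \F_q^d$, put $\Delta_P(E)=\{P(\bx-\by):\bx,\by\in E\}$. It is known that $|\Delta_P(E)|\ge cq$ once $|E|\ge Cq^{\frac{d+1}{2}}$. In large characteristic we determine the forms for which this exponent is optimal: $d$ is odd, and on some subspace of dimension $(d+1)/2$ the form $P$ is a multiple of a power of a linear form. For every other form, and so in all even dimensions, we prove that $|E|\ge Cq^{\frac d2+\frac14}$ suffices, by means of a sharp $L^2$ estimate. The main step is an asymptotic formula for the Fourier transform of a nonsingular cone, which shows that square-root cancellation holds outside a set of half dimension. This formula also solves the $L^s\to L^r$ averaging problem for such cones.
\end{abstract}
\maketitle

\section{Introduction}
Let $\F_q$ be a finite field of order $q$, and let $P\in\F_q[x_1,\dots,x_d]$, $d\ge2$, be a form of degree $n\ge 2$. We call $P$ nonsingular if its gradient vanishes only at the origin of $\overline{\F}_q^{\,d}$. All constants in this paper may depend on the degree and the number of variables, but not on the field or the form. \emph{The characteristic $p$ of $\F_q$ is always assumed to exceed such a constant.} For $E,F\subset\F_q^d$, we write
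\[
\Delta_P(E,F)=\{P(\bx-\by):\bx\in E,\ \by\in F\},\qquad \Delta_P(E)=\Delta_P(E,E).
\]
The generalized Erd\H os--Falconer distance problem is to find the least exponent $\beta$ for which $|E|\ge Cq^\beta$ forces $|\Delta_P(E)|\ge cq$.

For $P=x_1^2+\dots+x_d^2$, Iosevich and Rudnev (\cite{IR}) obtained the exponent $(d+1)/2$, and the examples in \cite{HIKR} show that it is optimal in odd dimensions. Restriction theory lowered it to $4/3$ in the plane (\cite{CEHIK}). Covert, Koh, and Pi (\cite{CKP}) used the same theory to go below $(d+1)/2$ for sums of three or more points in even dimensions $d\geq 4$. For distances in even dimensions, Zhang (\cite{Zh}) recently reached $d/2+1/3$. Over prime fields, Pham, Shen, and Xue (\cite{PSX}) reached $d/2+1/4$, and Pham, Shen, Tran, and Xue (\cite{PSTX}) then proved the conjectured exponent $d/2$ up to a logarithmic factor.

Much less is known in higher degree. Iosevich and Koh (\cite{IK}) posed the problem for $x_1^n+\dots+x_d^n$ and studied the cubic case, and Vu (\cite{Vu}) obtained the exponent $3/2$ for non-degenerate polynomials in two variables. Koh and Shen (\cite{KS1}) proved the exponent $(d+1)/2$ for diagonal polynomials. Together with Deligne's bound for exponential sums, their Theorem 4.1 gives this exponent for every nonsingular form. As far as we know, it has not been lowered for any nonsingular form of degree $n\ge3$. The improvements for $n=2$ use explicit Gauss sums or the orthogonal group, and neither is available when $n\ge 3$.

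\begin{question}\label{Q}
For which nonsingular forms of degree $n\ge3$ is the exponent $(d+1)/2$ optimal?
\end{question}

No exponent below $d/2$ is possible in general. Indeed, if $q=p^2$ and $P$ has coefficients in $\F_p$, then $E=\F_p^d$ has $q^{d/2}$ points and at most $\sqrt q$ distances.

\subsection{Statement of results}
We say that $P$ is \emph{special} if $d$ is odd and there is a subspace $L\subset\F_q^d$ of dimension $(d+1)/2$ on which $P=\gamma\lambda^n$, where $\gamma\in\F_q$ and $\lambda$ is a nonzero linear form on $L$. Our first theorem answers Question \ref{Q}: the exponent $(d+1)/2$ is optimal precisely for the special forms. We write $X\lesssim Y$, $Y\gtrsim X$, or $X=O(Y)$ if $|X|\le CY$.

\begin{theorem}\label{T1}
Let $P$ be a nonsingular form of degree $n\ge3$ in $d\ge2$ variables, and let $E,F\subset\F_q^d$ be nonempty.

\noindent{\it (1)} If $P$ is not special and $|E||F|\ge Cq^d$ with $C$ sufficiently large, then
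\[
|\Delta_P(E,F)|\gtrsim\min\big(q,\ q^{-d+\frac12}|E||F|\big).
\]
In particular, $|E|\ge Cq^{\frac d2+\frac14}$ implies $|\Delta_P(E)|\gtrsim q$.

\noindent{\it (2)} If $d$ is even, then $|\F_q\setminus\Delta_P(E,F)|\lesssim q^{d+\frac32}(|E||F|)^{-1}+q^{\frac12}$.

\noindent{\it (3)} If $P$ is special and $1\le h<q$, then some set $E$ satisfies $|E|\ge\frac h2q^{\frac{d-1}2}$ and $|\Delta_P(E)|\le2h$.
\end{theorem}

Part (1) improves the bound $\min(q,q^{-(d-1)/2}\sqrt{|E||F|})$ of \cite{KS1,Vu} throughout the range $Cq^d\le|E||F|<q^{d+1}$. It comes from a sharp estimate for the counting function
\[
\nu(t)=|\{(\bx,\by)\in E\times F:P(\bx-\by)=t\}|.
\]

\begin{theorem}\label{T2}
Let $P$ be a nonsingular form of degree $n\ge3$ which is not special. Then for all $E,F\subset\F_q^d$,
\begin{equation}\label{energy}
\sum_{t\in\F_q^*}\nu^2(t)\lesssim q^{-1}|E|^2|F|^2+q^{d-\frac12}|E||F|.
\end{equation}
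If $q$ is a square and $P$ has coefficients in $\F_{\sqrt q}$, then for each integer $1\le h\le q^{d/2}$ the reverse inequality holds for some $E=F$ of size $hq^{d/2}$.
\end{theorem}

Thus $d/2+1/4$ is the exact threshold for the bound $\sum_{t\ne0}\nu^2(t)\lesssim q^{-1}|E|^4$ over general fields. We do not decide whether the exponent in Theorem \ref{T1}(1) can be lowered to $d/2$ by another method.

Both theorems rest on a result about cones. For a form $G$ in $N$ variables, let $Z_G=\{\bx\in\F_q^N:G(\bx)=0\}$, and let $\cM(G)$ be the set of subspaces of dimension $N/2$ contained in $Z_G$. In particular, $\cM(G)=\emptyset$ if $N$ is odd. We fix a nontrivial additive character $\chi$ of $\F_q$, and we identify each set with its indicator function.

\begin{theorem}\label{T3}
Let $G$ be a nonsingular form of degree $n\ge3$ in $N\ge2$ variables. Then $|\cM(G)|\lesssim1$, and there is a set $B_G\subset\F_q^N$ with $|B_G|\lesssim q^{\lfloor N/2\rfloor-1}$ such that for all $\m\ne0$,
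\[
\sum_{\bx\in Z_G}\chi(-\m\cdot\bx)=q^{\frac N2}\sum_{M\in\cM(G)}M^\perp(\m)+O\big(q^{\frac{N-1}2}\big)+O\big(q^{\frac N2}B_G(\m)\big).
\]
\end{theorem}

\begin{remark}
Let $N\ge4$. By \eqref{conesum} below, Theorem \ref{T3} shows that the projective variety $G(\bx)=\m\cdot\bx=0$ has $|\PP^{N-3}(\F_q)|+O(q^{(N-3)/2})$ points for all but $O(q^{N/2})$ vectors $\m$. This number of exceptions is attained if $\cM(G)\neq\emptyset$. The question of how often such square-root cancellation fails goes back to Hooley (\cite{Ho}); see \cite[Problem 1.5]{Wa}, and \cite{FK} and \cite[Appendix A]{BBGW} for general stratification theorems. Wang (\cite[Theorem 1.6]{Wa}) bounded the number of exceptions by $O(q^{N-2})$, and by $O(q^3)$ for diagonal cubics with $N=6$. He expected diagonality to be unnecessary, and Theorem \ref{T3} confirms this.
\end{remark}

Our last result concerns the averaging problem of Carbery, Stones, and Wright (\cite{CSW}) for the operator $Af(\bx)=|Z_G|^{-1}\sum_{\bz\in Z_G}f(\bx-\bz)$. Koh and Shen treated cones in three dimensions (\cite{KS2}) and quadratic cones (\cite{KS3}). Norms are taken with respect to the normalized counting measure on $\F_q^N$.

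\begin{theorem}\label{T4}
Let $G$ be a nonsingular form of degree $n\ge3$ in $N\ge3$ variables, and let $1\le s,r\le\infty$. Then $\|Af\|_r\lesssim\|f\|_s$ for all $f$, provided that
\begin{equation}\label{range}
\frac1s\le\frac Nr,\qquad \frac Ns\le N-1+\frac1r,\qquad\text{and}\qquad \frac1s-\frac1r\le1-\frac2N\ \text{ if }\cM(G)\ne\emptyset.
\end{equation}
If \eqref{range} fails, then $\|A\|_{L^s\to L^r}\gtrsim q^\varepsilon$ for some $\varepsilon=\varepsilon(N,s,r)>0$.
\end{theorem}

\subsection{Outline of the paper}
We follow the scheme of \cite{CKP}, which builds on \cite{IR,CEHIK}. There the $L^2$ norm of the counting function is expanded in pairs of frequencies, and only pairs on a common sphere need to be considered. The sphere of radius zero is cancelled against the zero distance, and the other spheres are controlled by a restriction theorem. Section \ref{S2} gives the corresponding expansion for a general form. In Section \ref{S3} we prove Theorem \ref{T3}. It shows that for $n\ge3$ the strongly interacting pairs form a set of dimension at most $d$, instead of $2d-1$. In Section \ref{S4} we cancel the zero distance. The sets which then replace the spheres are so small that the trivial restriction estimate finishes the proof.

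\section{Discrete Fourier analysis and preliminary lemmas}\label{S2}
In this section we express the $L^2$ norm of $\nu$ through the Fourier transform of a single cone in $\F_q^{2d}$.

\subsection{The Fourier transform and the level sets}
For $g:\F_q^d\to\C$, we put $\widetilde g(\m)=\sum_{\bx}g(\bx)\chi(-\m\cdot\bx)$. The inversion and Plancherel formulas read
\[
g(\bx)=q^{-d}\sum_{\m}\widetilde g(\m)\chi(\m\cdot\bx),\qquad \sum_\m|\widetilde g(\m)|^2=q^d\sum_\bx|g(\bx)|^2.
\]
Let $S_t=\{\bx\in\F_q^d:P(\bx)=t\}$, so that $S_0=Z_P$. Deligne (\cite{DeW}) proved that a smooth projective hypersurface $Y$ of degree $n$ and dimension $D$ satisfies
\begin{equation}\label{Deligne}
|Y(\F_q)|=|\PP^D(\F_q)|+O(q^{D/2}).
\end{equation}
For $t\neq0$, the set $S_t$ is the smooth hypersurface $P(\bx)=tx_0^n$ with its smooth section $x_0=0$ removed. Hence $|S_t|=q^{d-1}+O(q^{(d-1)/2})$. As $p$ is large, this and the Schwartz--Zippel lemma give
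\begin{equation}\label{size}
|S_t|\ge\tfrac12q^{d-1}\quad\text{for }t\ne0,\qquad |S_t|\le nq^{d-1}\quad\text{for all }t.
\end{equation}

\subsection{Evaluation of the counting function $\nu$}
Fix $E,F\subset\F_q^d$, and put
\[
e=\sqrt{|E||F|},\qquad w(0)=0,\qquad w(\m)=q^{-d}\,\overline{\widetilde E(\m)}\,\widetilde F(\m)\quad\text{for }\m\ne0.
\]
Inserting the inversion formula into $\nu(t)=\sum_{\bx\in E,\by\in F}S_t(\bx-\by)$, we get
\begin{equation}\label{nu}
\nu(t)=q^{-d}e^2|S_t|+\rho(t),\qquad\text{where}\quad\rho(t)=\sum_\m w(\m)\widetilde{S_t}(\m).
\end{equation}
The next lemma plays the role of Lemmas 2.5 and 2.7 of \cite{CKP}.

\begin{lemma}\label{Lexpand}
Let $Z=\{(\bx,\by)\in\F_q^{2d}:P(\bx)=P(\by)\}$. Then
\begin{align}
\sum_{t\in\F_q}|\rho(t)|^2&=\sum_{\m,\bv}w(\m)\overline{w(\bv)}\,\widetilde Z(\m,-\bv),\label{all}\\
\sum_{t\in\F_q^*}|\rho(t)|^2&=\sum_{\m,\bv}w(\m)\overline{w(\bv)}\Big(\widetilde Z(\m,-\bv)-\widetilde{S_0}(\m)\overline{\widetilde{S_0}(\bv)}\Big).\label{nonzero}
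\end{align}
\end{lemma}
\begin{proof}
The set $Z$ is the disjoint union of the sets $S_t\times S_t$. Therefore $\sum_t\widetilde{S_t}(\m)\overline{\widetilde{S_t}(\bv)}=\widetilde Z(\m,-\bv)$, which gives \eqref{all}. Subtracting $|\rho(0)|^2$ gives \eqref{nonzero}.
\end{proof}

For $\Gamma\subset\F_q^d\times\F_q^d$, we define
\[
I(\Gamma)=\sum_{(\m,-\bv)\in\Gamma}|w(\m)||w(\bv)|.
\]
The following are the only restriction estimates that we shall need.

\begin{lemma}\label{Lmass}
We have $\sum_\m|w(\m)|\le e$ and $I(\Gamma)\le q^{-2d}e^4|\Gamma|$. If all fibers of one of the two projections $\Gamma\to\F_q^d$ have $O(q^{d/2-1})$ points, then $q^dI(\Gamma)\lesssim q^{d/2-1}e^3$.
\end{lemma}
\begin{proof}
The first bound follows from the Cauchy--Schwarz inequality and the Plancherel formula, and the second from $|w(\m)|\le q^{-d}e^2$. For the third, use this pointwise bound along each fiber and the first bound in the remaining variable.
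\end{proof}

\section{Results on the Fourier transform of cones}\label{S3}
In this section we prove Theorem \ref{T3}. We first relate the exponential sum to a cohomology group of a hyperplane section. We then study this group over $\C$, and finally return to finite fields.

\subsection{The defect of a hyperplane section}
Let $k$ be an algebraically closed field whose characteristic is $0$ or larger than $n\geq3$. Let $G$ be a nonsingular form of degree $n$ in $N\ge4$ variables over $k$. It defines a smooth hypersurface $Y\subset\PP^{N-1}$ of dimension $D=N-2$. We identify a nonzero vector $\m\in k^N$ with the linear form $\ell(\bx)=\m\cdot\bx$, and we put $Y_\m=Y\cap\{\ell=0\}$. A point $\bx\in Y_\m$ is singular exactly when $\nabla G(\bx)$ is proportional to $\m$. Since $G$ is nonsingular, $\nabla G$ is a finite map. Hence $Y_\m$ has only finitely many singular points.

We use $2$-adic \'etale cohomology. Over $\C$ we use rational singular cohomology instead, which has the same Betti numbers. Define
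\[
H^D_0(Y_\m)=\operatorname{coker}\big(H^D(\PP^{N-1})\to H^D(Y_\m)\big),\qquad\delta(\m)=\dim H^D_0(Y_\m).
\]
The map here is injective because $D\le2\dim Y_\m$. The number $\delta(\m)$ is called the defect of $Y_\m$, and it is zero when $Y_\m$ is smooth.

\begin{proposition}[Deligne, Katz]\label{Pcount}
If $G$ and $\m$ are defined over $\F_q$, then
\[
|Y_\m(\F_q)|=|\PP^{D-1}(\F_q)|+(-1)^D\operatorname{Tr}\big(\operatorname{Frob}\mid H_0^D(Y_\m)\big)+O\big(q^{\frac{D-1}2}\big),
\]
and the trace is $O(q^{D/2})$.
\end{proposition}

This is the Lefschetz trace formula combined with three known facts. Since the singularities are isolated, Frobenius has the same eigenvalues on $H^i(Y_\m)$ as on $H^i(\PP^{D-1})$ for $i>D$ (\cite[Appendix]{Ho}; see also \cite[Section 2]{Wa}). Its eigenvalues on $H^i(Y_\m)$ have modulus at most $q^{i/2}$ (\cite{DeW}). Finally, the Betti numbers are $O(1)$ (\cite{Ka}).

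We call $M\subset k^N$ a \emph{null space} if it is a subspace of dimension $N/2$ on which $G$ vanishes. Let $\mu(\m)$ be the number of null spaces $M$ with $\m\in M^\perp$, and define the exceptional set
\[
\cB=\big\{\m\in k^N\setminus\{0\}:(\delta(\m),\mu(\m))\ne(0,0),(1,1)\big\}.
\]
Our goal is to show that $\dim\cB\le\lfloor N/2\rfloor-1$. The function $\delta$ is constructible, by proper base change and the constructibility of higher direct images. The conditions $\mu\ge1$ and $\mu\ge2$ are constructible by Chevalley's theorem. Both statements hold jointly in $(G,\m)$, over $\mathbb Z[1/n!]$.

\begin{lemma}\label{Lcycle}
Let $M$ be a null space, let $0\ne\m\in M^\perp$, and let $\eta$ be the hyperplane class of $Y$. Then the classes $\eta^{D/2},[\PP M]\in H^D(Y)$ have linearly independent restrictions to $Y_\m$. In particular, $\delta(\m)\ge1$.
\end{lemma}
\begin{proof}
Both classes are represented by cycles lying in $Y_\m$, namely a linear section of $Y_\m$ and $\PP M$. A linear combination which restricts to zero on $Y_\m$ is therefore orthogonal to both. Their intersection matrix is $\left(\begin{smallmatrix}n&1\\1&a\end{smallmatrix}\right)$ with $a\in\mathbb Z$, and $na-1\ne0$. Hence the combination is trivial.
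\end{proof}

\subsection{The exceptional set over $\C$}
In this subsection $k=\C$. We first show that the defect is visible in the cohomology of $Y$ itself. This is a variant of the bouquet theorems for affine hypersurfaces (compare \cite{DP}).

\begin{lemma}\label{Lsurj}
The restriction map $H^D(Y)\to H^D(Y_\m)$ is surjective.
\end{lemma}
\begin{proof}
Let $\cX=\{(\bx,t)\in\PP^{N-1}\times\C:G(\bx)=t\ell(\bx)^n\}$, and let $f:\cX\to\C$ be the projection. Then $f$ is proper and $f^{-1}(0)=Y$. The part of $\cX$ where $\ell\ne0$ is a graph over $\C^{D+1}$. The remaining part is $Y_\m\times\C$, and there the $\bx$-gradient of $G-t\ell^n$ equals $\nabla G\ne0$. So $\cX$ is a complex manifold of dimension $D+1$, and $f$ has no critical point with $\ell=0$. The singular locus of a fiber is thus a projective variety missing a hyperplane, and so it is finite. As only finitely many fibers are singular, $f$ has finitely many critical points.

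Let $U$ be a small open disc about $0$, and let $\cX_U=f^{-1}(U)$. By Ehresmann's theorem and Milnor's theorem on isolated critical points (\cite{Mi}), $\cX$ is obtained from $\cX_U$, up to homotopy, by attaching cells of dimension $D+1$. Hence $H_D(\cX_U)\to H_D(\cX)$ is onto. By Poincar\'e duality, so is the first of the maps
\[
H_c^{D+2}(\cX_U)\longrightarrow H_c^{D+2}(\cX)\longrightarrow H_c^{D+2}(Y_\m\times\C)\cong H_c^{D+2}(Y_\m\times U).
\]
The second map is onto as well, since $H_c^{D+3}(\C^{D+1})=0$ for $D\ge2$. Both $\cX_U$ and $Y_\m\times U$ are trivial fibrations over $U$. Cup product with a generator of $H_c^2(U)$ therefore identifies the composite map with the restriction $H^D(\cX_U)\to H^D(Y_\m\times U)$. This is the map in the statement.
\end{proof}

Let $R=\C[x_1,\dots,x_N]/(\partial_1G,\dots,\partial_NG)$ be the Jacobian ring, with graded pieces $R_j$. Put
\[
\sigma=N(n-2),\qquad j_b=(b+1)n-N.
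\]
We shall use the following classical facts, for which we refer to \cite[Chapter 6]{Vo}.

\begin{proposition}[Macaulay, Griffiths, Carlson--Griffiths]\label{PHodge}
\hfill

\noindent{\it (1)} The quotient of a polynomial ring in $a$ variables by $a$ forms of degree $n-1$ without a common nonzero root vanishes in degrees above $a(n-2)$, and has dimension one in degree $a(n-2)$. Moreover, the pairing $R_j\times R_{\sigma-j}\to R_\sigma\cong\C$ is perfect.

\noindent{\it (2)} Residues give isomorphisms $R_{j_b}\cong H_{\rm prim}^{D-b,b}(Y)$ for $0\le b\le D$.

\noindent{\it (3)} Let $G_1$ be a form of degree $n$. For the family $G+tG_1=0$, the map $H_{\rm prim}^{D-b,b}(Y)\to H_{\rm prim}^{D-b-1,b+1}(Y)$ induced at $t=0$ by the Gauss--Manin connection is, up to a nonzero constant, multiplication by $G_1$.
\end{proposition}

Let $T_\m$ be the kernel of $H_D(Y_\m)\to H_D(\PP^{N-1})$. It is dual to $H_0^D(Y_\m)$. Let $W_\m$ be its image in $H_D(Y)\cong H^D(Y)$. Push-forward is a morphism of mixed Hodge structures (\cite{DeH}), so $W_\m$ is a rational Hodge substructure of $H^D_{\rm prim}(Y)$. By Lemma \ref{Lsurj} the push-forward is injective, and hence
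\begin{equation}\label{dimW}
\dim W_\m=\delta(\m).
\end{equation}
The next two lemmas adapt the method of the infinitesimal Noether--Lefschetz theorem (\cite{Gr}, \cite[Chapter 6]{Vo}). Related ideas were applied to nodal hypersurfaces with defect in \cite{Kl}.

\begin{lemma}\label{Lkill}
Suppose that $(N,n)\ne(4,3)$ and $b\le D/2$. If $\omega\in W_\m^{D-b,b}\subset R_{j_b}$, then $\ell\omega=0$ in $R$.
\end{lemma}
\begin{proof}
Let $g$ be any form of degree $n-1$. For small $t$, the hypersurface $Y^t=\{G+t\ell g=0\}$ is smooth and contains the fixed variety $Y_\m$. The inclusions induce maps $\iota_t:T_\m\to H^D_{\rm prim}(Y^t)$ which are flat in $t$. After a fixed Tate twist of $T_\m$, each $\iota_t$ is a morphism of mixed Hodge structures. Such morphisms are strict for the Hodge filtration $\operatorname{Fil}$, so $\omega=\iota_0(\alpha)$ for some $\alpha\in\operatorname{Fil}^{D-b}(T_\m\otimes\C)$. Then $\iota_t(\alpha)$ is a flat section which stays in $\operatorname{Fil}^{D-b}$. By Proposition \ref{PHodge}(3), it follows that $\ell g\omega=0$.

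We claim that $j_b+n\le\sigma$. If $N$ is even, then $j_b\le\sigma/2$, and $\sigma\ge2n$ because $(N,n)\neq(4,3)$. If $N$ is odd, then $j_b\le(\sigma-n)/2$ and $\sigma\ge n$. This proves the claim. We have shown that $\ell\omega$ annihilates $R_{n-1}$, and by the claim it also annihilates $R_{\sigma-j_b-1}$. Since the pairing is perfect, $\ell\omega=0$.
\end{proof}

\begin{lemma}\label{Lann}
Let $\Lambda$ be a space of linear forms of dimension $u$. The space $\{\omega\in R_j:\Lambda\omega=0\}$ is zero if $j<u(n-2)$, and has dimension at most one if $j=u(n-2)$.
\end{lemma}
\begin{proof}
By the perfect pairing, this space is dual to $(R/\Lambda R)_{\sigma-j}$. The ring $R/\Lambda R$ is the quotient of a polynomial ring in $N-u$ variables by forms of degree $n-1$ without a common nonzero root. We may choose $N-u$ linear combinations of these forms which still have no such root. By Proposition \ref{PHodge}(1), $R/\Lambda R$ vanishes in degrees above $(N-u)(n-2)=\sigma-u(n-2)$, and it has dimension at most one in that degree.
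\end{proof}

\begin{proposition}\label{PC}
Over $\C$, there are finitely many null spaces, and $\dim\cB\le\lfloor N/2\rfloor-1$.
\end{proposition}
\begin{proof}
First let $(N,n)=(4,3)$. Then $Y_\m$ is a reduced plane cubic with $\delta(\m)+1$ components, of which $\mu(\m)$ are lines. So $\m\in\cB$ only if $Y_\m$ consists of three of the $27$ lines on $Y$. There are finitely many such planes, and therefore $\dim\cB\le1$.

Now let $(N,n)\ne(4,3)$. For a nonzero rational Hodge substructure $W\subset H^D_{\rm prim}(Y)$, let $\Lambda(W)$ be the space of linear forms which annihilate $W^{D-b,b}$ for all $b\le D/2$. By Hodge symmetry, $W^{D-b,b}\ne0$ for at least one $b\le D/2$. For each such $b$, Lemma \ref{Lann} gives $\dim\Lambda(W)\le j_b/(n-2)$. This has two consequences.
\begin{itemize}
\item If $N$ is odd, then $j_b\le(\sigma-n)/2$. Hence $\dim\Lambda(W)<(N-1)/2$, that is, $\dim\Lambda(W)\le(N-3)/2$.
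\item If $N$ is even, then $\dim\Lambda(W)\le N/2$. Equality forces $W$ to be of pure type $(D/2,D/2)$, and then $\dim W=1$ by Lemma \ref{Lann}.
\end{itemize}

Let $\Sigma_i=\{\m\ne0:\delta(\m)\ge i\}$. By \eqref{dimW} and Lemma \ref{Lkill}, the constructible set $\Sigma_i$ is covered by the spaces $\Lambda(W)$ with $\dim W\ge i$. There are only countably many rational subspaces $W$, and an irreducible complex variety is not a countable union of proper closed subvarieties. Thus every irreducible component of the closure $\overline{\Sigma_i}$ lies in a single $\Lambda(W)$ with $\dim W\ge i$. If $N$ is odd, then $\cB=\Sigma_1$, and we are done.

If $N$ is even, we conclude that $\dim\Sigma_2\le N/2-1$, that $\dim\Sigma_1\le N/2$, and that every component $\Lambda$ of $\overline{\Sigma_1}$ of dimension $N/2$ is a linear space. For such a component, put $M=\Lambda^\perp$. For general $\m\in\Lambda$, the section $Y_\m$ has positive defect, so it is singular. By Bertini's theorem, its singular points lie in the base locus $Y\cap\PP M$. Hence the image of $Y\cap\PP M$ under $\nabla G$ contains a dense subset of $\PP\Lambda$. Since $\dim\PP\Lambda=\dim\PP M$, this forces $\PP M\subset Y$. So $M$ is a null space.

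Conversely, $M^\perp\subset\overline{\Sigma_1}$ for every null space $M$, by Lemma \ref{Lcycle}. The spaces $M^\perp$ are therefore exactly the components of $\overline{\Sigma_1}$ of dimension $N/2$, and there are finitely many of them. Using Lemma \ref{Lcycle} once more, we see that
\[
\cB\subset\Sigma_2\cup\Big(\Sigma_1\setminus\bigcup_MM^\perp\Big)\cup\bigcup_{M\ne M'}\big(M^\perp\cap M'^\perp\big).
\]
Each set on the right has dimension at most $N/2-1$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
We say that a constructible set over $\overline\F_q$ has \emph{bounded complexity} if it is a Boolean combination of $O(1)$ hypersurfaces of degree $O(1)$. Such a set of dimension $a$ has $O(q^a)$ points over $\F_q$. Its fibers under a coordinate projection have bounded complexity, and so does the locus over which the fibers have at least a given dimension.

\begin{lemma}\label{Lspread}
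Let $k=\overline\F_q$, where $p$ is large in terms of $N$ and $n$. Then there are $O(1)$ null spaces, and $\cB$ has bounded complexity and dimension at most $\lfloor N/2\rfloor-1$.
\end{lemma}
\begin{proof}
The nonsingular forms of degree $n$ in $N$ variables are parametrized by a scheme $\mathcal H$ of finite type over $\mathbb Z[1/n!]$. The sets $\cB$ are the geometric fibers of one constructible subset of $\mathcal H\times\mathbb A^N$, so they have bounded complexity. The sets of null spaces are the geometric fibers of one closed subscheme of a Grassmannian over $\mathcal H$, so they have bounded size whenever they are finite.

Fiber dimension is a constructible function. Hence the points of $\mathcal H$ at which $\dim\cB>\lfloor N/2\rfloor-1$, or at which there are infinitely many null spaces, form a constructible set. Every residue field of $\mathcal H$ of characteristic zero embeds in $\C$, so by Proposition \ref{PC} this set has no point of characteristic zero. By Chevalley's theorem, it lies over finitely many primes.
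\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
If $N=2$, then $Z_G$ is the union of the origin and the at most $n$ lines in $\cM(G)$, and the formula holds with $B_G=\emptyset$. For $N\ge3$, summing over each line through the origin gives
\begin{equation}\label{conesum}
\widetilde{Z_G}(\m)=1+q|Y_\m(\F_q)|-|Y(\F_q)|.
\end{equation}
If $N=3$, then $|Y_\m(\F_q)|\le n$, so the right side is $O(q)$, as required.

Let $N\ge4$ and $B_G=\cB\cap\F_q^N$. The bounds for $|B_G|$ and $|\cM(G)|$ follow from Lemma \ref{Lspread}. Since $1+q|\PP^{D-1}(\F_q)|=|\PP^D(\F_q)|$, we obtain from \eqref{Deligne}, \eqref{conesum}, and Proposition \ref{Pcount} that
\[
\widetilde{Z_G}(\m)=(-1)^Dq\operatorname{Tr}\big(\operatorname{Frob}\mid H_0^D(Y_\m)\big)+O\big(q^{\frac{N-1}2}\big).
\]
This is always $O(q^{N/2})$, which proves the formula for $\m\in B_G$. If $\delta(\m)=\mu(\m)=0$, then both the trace and the sum over $\cM(G)$ vanish. Finally, suppose that $\delta(\m)=\mu(\m)=1$. The null space $M$ with $\m\in M^\perp$ is unique, so it is defined over $\F_q$, and the sum over $\cM(G)$ equals one. By Lemma \ref{Lcycle}, the class of $\PP M$ spans $H_0^D(Y_\m)$. The trace is therefore $q^{D/2}$. As $D$ is even, the main term is $q^{N/2}$.
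\end{proof}

\section{Proofs of main theorems (Theorems \ref{T1}, \ref{T2}, and \ref{T4})}\label{S4}
We shall apply Theorem \ref{T3} to the nonsingular form
\[
G(\bx,\by)=P(\bx)-P(\by)
\]
in $N=2d$ variables, whose cone is the set $Z$ of Lemma \ref{Lexpand}. The first step is to describe $\cM(G)$.

\begin{lemma}\label{Llinear}
Suppose that $P$ is not special, and let $M\in\cM(G)$. Then either $M=K_1\times K_2$ with $K_1,K_2\in\cM(P)$, or for every $\bv$ there are at most $q^{d/2-1}$ vectors $\m$ with $(\m,-\bv)\in M^\perp$.
\end{lemma}
\begin{proof}
Let $L_1,L_2\subset\F_q^d$ be the two projections of $M$, and let
\[
K_1=\{\bx:(\bx,0)\in M\}\subset L_1,\qquad K_2=\{\by:(0,\by)\in M\}\subset L_2.
\]
Since $\dim M=d$, we have
\begin{equation}\label{dims}
\dim L_1+\dim K_2=\dim L_2+\dim K_1=d.
\end{equation}
If $(\bx,\by)\in M$ and $\bz\in K_1$, then $P(\bx+\bz)=P(\by)=P(\bx)$. As $q>n$, this is a polynomial identity on $L_1\times K_1$. Differentiating in $\bz$, we see that the finite map $\nabla P$ sends $L_1$ into $K_1^\perp$, also over $\overline\F_q$. Hence $\dim L_1+\dim K_1\le d$, and likewise $\dim L_2+\dim K_2\le d$. By \eqref{dims}, both are equalities. Thus for some integer $a\ge0$,
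\[
\dim L_1=\dim L_2=\frac{d+a}2,\qquad\dim K_1=\dim K_2=\frac{d-a}2.
\]
If $a=0$, then $M=K_1\times K_2$, and $P$ vanishes on $K_1$ and $K_2$. If $a=1$, then the restriction of $P$ to $L_1$ factors through the line $L_1/K_1$. This would make $P$ special. If $a\ge2$, then the vectors $\m$ in question, if there are any, form a coset of $L_1^\perp$, which has dimension at most $d/2-1$.
\end{proof}

\begin{lemma}\label{Lmain}
Let $P$ be a nonsingular form of degree $n\geq 3$ which is not special. Then
\[
\sum_{t\in\F_q^*}|\rho(t)|^2\lesssim
\begin{cases}
q^{d-\frac12}e^2+q^{\frac d2-1}e^3&\text{if $d$ is even},\\
q^{d-\frac12}e^2+q^{\frac d2-1}e^3+q^{-1}e^4&\text{if $d$ is odd}.
\end{cases}
\]
Consequently, \eqref{energy} holds.
\end{lemma}
\begin{proof}
For nonzero $\m$ and $\bv$, Theorem \ref{T3} gives
\begin{equation}\label{kernel}
\widetilde Z(\m,-\bv)=q^d\sum_{M\in\cM(G)}M^\perp(\m,-\bv)+O\big(q^{d-\frac12}\big)+O\big(q^dB_G(\m,-\bv)\big).
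\end{equation}
Let $\cM'$ be the set of $M\in\cM(G)$ which are not products of two members of $\cM(P)$. By Lemmas \ref{Llinear} and \ref{Lmass},
\begin{equation}\label{nonproduct}
q^d\sum_{M\in\cM'}I(M^\perp)\lesssim q^{\frac d2-1}e^3.
\end{equation}

Suppose that $d$ is odd, so that $\cM'=\cM(G)$. Since $|B_G|\lesssim q^{d-1}$, Lemma \ref{Lmass} yields $q^dI(B_G)\lesssim q^{-1}e^4$. The desired bound follows by inserting \eqref{kernel} into \eqref{all}.

Suppose that $d$ is even. We apply Theorem \ref{T3} to $P$ as well, and multiply the formulas at $\m$ and $\bv$. This gives
\begin{align*}
\widetilde{S_0}(\m)\overline{\widetilde{S_0}(\bv)}={}&q^d\sum_{K_1,K_2\in\cM(P)}(K_1\times K_2)^\perp(\m,-\bv)\\
&+O\big(q^{d-\frac12}\big)+O\big(q^dB_P(\m)+q^dB_P(\bv)\big).
\end{align*}
The main term here is exactly the contribution of $\cM(G)\setminus\cM'$ to \eqref{kernel}, so the two cancel in \eqref{nonzero}. We are left with
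\[
\sum_{t\in\F_q^*}|\rho(t)|^2\lesssim q^{d-\frac12}e^2+q^d\sum_{M\in\cM'}I(M^\perp)+q^dI(B_P\times\F_q^d)+q^dI(B_G).
\]
The second term is bounded in \eqref{nonproduct}. The third is $O(q^{d/2-1}e^3)$ by Lemma \ref{Lmass}, since $|B_P|\lesssim q^{d/2-1}$.

For the last term, recall from Lemma \ref{Lspread} that $B_G$ lies in a set $\cB$ of bounded complexity and dimension at most $d-1$. Let $V$ be the locus over which the first projection of $\cB$ has fibers of dimension at least $d/2$. Then $\dim V\le d/2-1$. So on the part of $B_G$ lying over $V$, the fibers of the second projection have $O(q^{d/2-1})$ points. On the rest of $B_G$, the same is true for the first projection. Lemma \ref{Lmass} now gives $q^dI(B_G)\lesssim q^{d/2-1}e^3$, which settles the even case.

Finally, \eqref{size} and \eqref{nu} imply $\nu^2(t)\lesssim q^{-2}e^4+|\rho(t)|^2$. Since $q^{d/2-1}e^3\le q^{-1}e^4+q^{d-1}e^2$, we obtain \eqref{energy}.
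\end{proof}

\subsection{Proof of Theorem \ref{T1}}
The two lower bounds follow from Lemma \ref{Lmain}. The example adapts the construction of \cite{HIKR} for quadratic forms.

\begin{proof}
{\it (1)} By Theorem \ref{T3}, we have $|\widetilde{S_0}(\m)|\lesssim q^{d/2}$ for $\m\ne0$. Thus \eqref{size}, \eqref{nu}, and Lemma \ref{Lmass} give $\nu(0)\le nq^{-1}e^2+O(q^{d/2}e)$. This is at most $e^2/2$ when $e^2\ge Cq^d$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\frac{e^4}4\le\Big(\sum_{t\in\F_q^*}\nu(t)\Big)^2\le|\Delta_P(E,F)|\sum_{t\in\F_q^*}\nu^2(t).
\end{equation}
Combining this with \eqref{energy} proves (1).

{\it (2)} If $t\ne0$ and $\nu(t)=0$, then $|\rho(t)|\ge e^2/(2q)$ by \eqref{size} and \eqref{nu}. By Lemma \ref{Lmain}, the number of such $t$ is
\[
\lesssim q^{d+\frac32}e^{-2}+q^{\frac d2+1}e^{-1}\lesssim q^{d+\frac32}e^{-2}+q^{\frac12}.
\]

{\it (3)} Choose $j$ with $p^j\le h<p^{j+1}$, an additive subgroup $V\subset\F_q$ of order $p^j$, and an element $\theta\notin V$. The set $J=V+\{\theta,2\theta,\dots,\lfloor h/p^j\rfloor\theta\}$ satisfies $|J|\ge h/2$ and $|J-J|\le2h$. Let $P=\gamma\lambda^n$ on a subspace $L$ of dimension $(d+1)/2$, and take $E=\{\bx\in L:\lambda(\bx)\in J\}$. Then $|E|=|J|q^{(d-1)/2}$ and $\Delta_P(E)=\{\gamma u^n:u\in J-J\}$.
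\end{proof}

\subsection{Proof of Theorem \ref{T2}}
The inequality \eqref{energy} is part of Lemma \ref{Lmain}, so only its sharpness remains.

\begin{proof}
Let $q=q_0^2$, and let $E=F$ be a union of $h$ cosets of $\F_{q_0}^d$. For $t\in\F_{q_0}^*$, we count only the pairs which lie in the same coset. Applying \eqref{size} over $\F_{q_0}$, we find that $\nu(t)\ge\frac12q_0^{d-1}|E|$. Therefore
\[
\sum_{t\in\F_q^*}\nu^2(t)\gtrsim q_0^{2d-1}|E|^2=q^{d-\frac12}|E|^2.
\]
If $|E|^2<Cq^d$, then the right side is $\gtrsim q^{-1}|E|^4$. Otherwise \eqref{CS} shows that the left side is $\gtrsim q^{-1}|E|^4$. In both cases \eqref{energy} is reversed.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
Here $G$ is again an arbitrary nonsingular form of degree $n\geq3$ in $N\ge3$ variables. We split the kernel of $A$ according to the three terms in Theorem \ref{T3}.

\begin{proof}
By \eqref{Deligne}, $|Z_G|$ is comparable to $q^{N-1}$. With respect to the normalized measure, $A$ is convolution with $\kappa=q^N|Z_G|^{-1}Z_G$, whose Fourier coefficients are $\widetilde{Z_G}(\m)/|Z_G|$. Write $\kappa=\kappa_1+\kappa_2+\kappa_3$, where
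\[
\kappa_1(\bx)=q^N|Z_G|^{-1}\sum_{M\in\cM(G)}M(\bx),
\]
and $\kappa_2$ is the part of the Fourier series of $\kappa-\kappa_1$ with frequencies in $B_G\cup\{0\}$.

We have $\|\kappa_1\|_{N/2}\lesssim1$. By Young's inequality, convolution with $\kappa_1$ is bounded from $L^s$ to $L^r$ when $1/s-1/r\le1-2/N$. If $\cM(G)=\emptyset$, then $\kappa_1=0$.

Since $\widetilde M=q^{N/2}M^\perp$, Theorem \ref{T3} gives $\|\kappa_2\|_\infty\lesssim1+q^{1-N/2}|B_G|\lesssim1$. Hence convolution with $\kappa_2$ is bounded for all $s$ and $r$.

By the same theorem, the Fourier coefficients of $\kappa_3$ are $O(q^{-(N-1)/2})$. Also $\|\kappa_3\|_\infty\lesssim q$ and $\|\kappa_3\|_1\lesssim1$, because these bounds hold for $\kappa$, $\kappa_1$, and $\kappa_2$. So convolution with $\kappa_3$ has norm $O(q^{-(N-1)/2})$ on $L^2$ and norm $O(q)$ from $L^1$ to $L^\infty$. By the Riesz--Thorin theorem, it is bounded at $(1/s,1/r)=(\frac N{N+1},\frac1{N+1})$. It is bounded at $(0,0)$, $(0,1)$, and $(1,1)$ since $\|\kappa_3\|_1\lesssim1$. The first two inequalities in \eqref{range} describe the convex hull of these four points, so \eqref{range} is sufficient.

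For the converse, testing on the indicator function of a point gives $\|A\|_{L^s\to L^r}\gtrsim q^{N/s-1/r-N+1}$. Since $A$ is self-adjoint, duality gives $\|A\|_{L^s\to L^r}\gtrsim q^{1/s-N/r}$. Finally, if $f$ is the indicator function of some $M\in\cM(G)$, then $Af\gtrsim q^{1-N/2}$ on $M$. Hence $\|A\|_{L^s\to L^r}\gtrsim q^{1-N/2+(N/2)(1/s-1/r)}$. If \eqref{range} fails, then one of these three exponents is positive.
\end{proof}

\end{document}
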